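\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Products of Lipschitz-free spaces over homogeneous spaces]{Products of Lipschitz-free spaces over homogeneous metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz-free space $\F(M)$ is isomorphic to $(\sum_{n=1}^\infty \F(M))_{\ell_1}$ for every unbounded homogeneous metric space $M$, and for every net in such a space. This extends a theorem of Kaufmann on Banach spaces and removes an extension hypothesis from a theorem of Aliaga and Medina. We then prove that neither unboundedness nor homogeneity can be omitted. In particular, there is an infinite compact group $G$, with a left-invariant metric, such that the finite powers of $\F(G)$ are pairwise non-isomorphic, and so are those of $Lip_0(G)$. This answers in the negative the question of whether every infinite-dimensional Lipschitz-free space is isomorphic to its $\ell_1$-sum.
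\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(M,d)$ with a base point $0$, we denote by $Lip_0(M)$ the Banach space of Lipschitz functions $f:M\to\R$ with $f(0)=0$, normed by the least Lipschitz constant $\|f\|_{Lip}$. The evaluations $\delta_x$, $x\in M$, span a closed subspace $\F(M)$ of $Lip_0(M)^*$, the \emph{Lipschitz-free space over $M$}, whose dual is $Lip_0(M)$. Up to isometry, $\F(M)$ is unchanged if we move the base point or multiply the metric by a constant, and if $0\in N\subset M$, then $\F(N)$ is canonically a subspace of $\F(M)$. These facts can be found in \cite{GK} and \cite{W}, together with the following one, which we will use throughout.

\begin{proposition}
Let $F$ be a Lipschitz map from $M$ into a Banach space $Y$. There is a unique operator $\hat F:\F(M)\to Y$, the \emph{linearization} of $F$, such that $\hat F(\delta_x-\delta_y)=F(x)-F(y)$ for all $x,y\in M$. Its norm is $\|F\|_{Lip}$.
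\end{proposition}

Many isomorphisms between Lipschitz-free spaces are obtained by Pe\l czy\'nski's decomposition method, and for this one needs to know that
\begin{equation}\label{sum}
\F(M)\simeq\Big(\sum_{n=1}^\infty\F(M)\Big)_{\ell_1}.
\end{equation}
Kaufmann \cite[Theorem 3.1]{Kau} proved \eqref{sum} when $M$ is a Banach space, and Candido and Guzm\'an \cite{CG} showed that in this case the number of summands can be raised to the density of $M$. H\'ajek and Novotn\'y \cite{HN} obtained \eqref{sum} for nets in finite-dimensional and in classical Banach spaces. Albiac, Ansorena, C\'uth and Doucha \cite{AACD} obtained it for cones in Banach spaces, and for doubling self-similar spaces and their nets. Recently Aliaga and Medina \cite{AM} proved it for nets in arbitrary Banach spaces, for the integer grid of $\ell_1$, and for those unbounded homogeneous spaces whose balls admit uniformly bounded, weak$^*$ continuous linear extension operators for Lipschitz functions. They asked whether any infinite metric space fails \eqref{sum} (\cite[Question 2]{AM}; the question is also among the open problems listed in \cite{Ma}).

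Our first result is that \eqref{sum} holds for \emph{every} unbounded homogeneous metric space, with no assumption on extensions. A weak form of homogeneity is already enough (see Theorem \ref{main1}). This covers all groups with an unbounded left-invariant metric, and all nets in them (see Corollaries \ref{corhom} and \ref{cornet}).

Our second result, which takes most of the work, shows that both hypotheses are needed and answers the question of Aliaga and Medina. We construct an infinite compact group $G$, with a left-invariant metric, such that
$$
\F(G)^k\not\simeq\F(G)^l\quad\mbox{and}\quad Lip_0(G)^k\not\simeq Lip_0(G)^l\qquad\mbox{whenever }k\neq l.
$$
Thus $\F(G)$ is not even isomorphic to its square. The same happens for a countable compact space, and for an unbounded uniformly discrete space (see Theorem \ref{main2}).

The general plan of the construction is that of Figiel \cite{Fi}: we add up finite-dimensional blocks, each of which looks like a classical space in the dimensions of its predecessors but is far from that space as a whole. Our blocks are Lipschitz-free spaces over snowflaked expanders of large girth. The main point is that their algebras of operators carry approximate traces, and we deduce this from Gaboriau's theorem \cite{Ga} on measure equivalence.

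\subsection{Notation} Scalars are real, and operators are linear and bounded. We write $Y\simeq Z$ for isomorphic Banach spaces, $\LL(Y)$ for the algebra of operators on $Y$, and $\ell_1(Y)$ for $(\sum_{n=1}^\infty Y)_{\ell_1}$. An operator $T$ \emph{factors through $Z$ with constant $c$} if $T=VU$, where $U$ maps into $Z$, $V$ is defined on $Z$, and $\|U\|\|V\|\leq c$. The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $\one_x$ is the indicator function of $\{x\}$. The average over a finite set is denoted by $\E$.

A metric space is \emph{homogeneous} if its isometry group is transitive. It is \emph{Lipschitz homogeneous} if there is $L$ such that any point can be sent to any other by a bijection which is $L$-Lipschitz together with its inverse. It is \emph{uniformly discrete} if its nonzero distances are bounded away from zero. A \emph{net} in $M$ is a uniformly discrete subset $N$ with $\sup_{x\in M}d(x,N)<\infty$.

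\subsection{Structure of the paper} Section \ref{secfact} contains the factorization results that we need. In Section \ref{secprod} we prove \eqref{sum} for unbounded homogeneous spaces and draw some consequences. Sections \ref{sectrace} and \ref{secsquare} do not depend on Section \ref{secprod}. The approximate traces are built in Section \ref{sectrace}, and the counterexamples in Section \ref{secsquare}.

\section{Factorization of operators on Lipschitz-free spaces}\label{secfact}

\subsection{Kalton's decomposition and $\ell_1$-sums}

By \cite[Lemma 4.2]{Kal}, for every pointed metric space $M$ there are operators $T_k:\F(M)\to\F(B(0,2^{k+1}))$, $k\in\Z$, such that
\begin{equation}\label{kalton}
\mu=\sum_{k\in\Z}T_k\mu\quad\mbox{and}\quad\sum_{k\in\Z}\|T_k\mu\|\leq72\|\mu\|\qquad(\mu\in\F(M)).
\end{equation}
We will use this in the following form.

\begin{lemma}\label{lemmaiota}
Let $J:=\N\times\Z$, and put $R_j:=2^{k+1}$ for $j=(n,k)\in J$. If the inclusion
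$$
\iota:\Big(\sum_{j\in J}\F(B(0,R_j))\Big)_{\ell_1}\to\Big(\sum_{j\in J}\F(M)\Big)_{\ell_1}
$$
factors through $\F(M)$, then $M$ satisfies \eqref{sum}.
\end{lemma}

\textbf{Proof.} Write $Y:=\F(M)$. By \eqref{kalton}, the identity of $\ell_1(Y)$ is the composition of $(\mu_n)_n\mapsto(T_k\mu_n)_{n,k}$, of $\iota$, and of $(\mu_{n,k})_{n,k}\mapsto(\sum_k\mu_{n,k})_n$. Hence it factors through $Y$, that is, $Y\simeq\ell_1(Y)\oplus Z$ for some $Z$. Then $Y\simeq\ell_1(Y)\oplus\ell_1(Y)\oplus Z\simeq\ell_1(Y)\oplus Y\simeq\ell_1(Y)$. $\Box$\\

We also need a result of H\'ajek and Novotn\'y \cite{HN}: if $M$ is infinite and has density $\kappa$, then $\F(M)$ contains a complemented copy of $\ell_1(\kappa)$. In particular,
\begin{equation}\label{hn}
\F(M)\simeq\F(M)\oplus\ell_1(M)\quad\mbox{if $M$ is infinite and uniformly discrete.}
\end{equation}

\subsection{Snowflakes and operators of small rank}

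If $d$ is a metric and $0<\alpha\leq1$, then $d^\alpha$ is again a metric, called a \emph{snowflake} of $d$. The next lemma says that operators of rank at most $1/\alpha$ cannot distinguish the corresponding Lipschitz-free space from $\ell_1$. The proof combines two known devices: partitions of unity pulled back from a finite-dimensional target (compare \cite{JLS}), and telescoping over scales, which underlies the results on snowflakes in \cite{Kal} and \cite{W}. What matters for us is that the constant is universal.

\begin{lemma}\label{lemmasnow}
Let $(N,d)$ be a finite metric space whose nonzero distances are at least $1$, let $Y$ be a normed space of dimension $k$, and let $0<\alpha\leq1/\max\{k,2\}$. Then every operator $T:\F(N,d^\alpha)\to Y$ factors through a finite-dimensional $\ell_1$-space with constant $960\|T\|$.
\end{lemma}

\textbf{Proof.} Assume that $\|T\|=1$ and put $f(x):=T\delta_x$, so that $\|f(x)-f(y)\|\leq d(x,y)^\alpha$. For $j\geq1$ let $Z_j$ be a maximal $2^j$-separated subset of $f(N)$. For $z\in Z_j$ and $x\in N$ define
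$$
A_{j,z}:=\{y\in N:\|f(y)-z\|\leq2^j\},\qquad w_j(x)(z):=\max\{0,1-2^{-j/\alpha}d(x,A_{j,z})\}.
$$
By maximality, $\|w_j(x)\|_1\geq1$. If $w_j(x)(z)>0$, then $\|f(x)-z\|\leq2^{j+1}$, and a comparison of volumes shows that at most $5^k$ points $z\in Z_j$ satisfy this inequality. So the probability vectors $p_j(x):=w_j(x)/\|w_j(x)\|_1$ satisfy
$$
\|p_j(x)-p_j(y)\|_1\leq2\|w_j(x)-w_j(y)\|_1\leq4\cdot5^k\,2^{-j/\alpha}d(x,y).
$$
Fix $x\neq y$ and put $u:=5d(x,y)^\alpha$. Since $k\leq1/\alpha$, the right-hand side is at most $4(2^{-j}u)^{1/\alpha}$. Since $2\leq1/\alpha$ and the left-hand side is at most $2$, we get
\begin{equation}\label{pj}
\|p_j(x)-p_j(y)\|_1\leq4\min\{1,(2^{-j}u)^2\}.
\end{equation}
Put also $Z_0:=f(N)$ and $p_0(x):=\one_{f(x)}$. Then \eqref{pj} holds for $j=0$ too, because $u\geq1$.

Choose $m\geq1$ so large that $Z_m$ consists of a single point $z_*$, and let $I$ be the set of triples $(j,z,z')$ with $0\leq j<m$, $z\in Z_j$, $z'\in Z_{j+1}$ and $\|z-z'\|\leq6\cdot2^j$. Define $F:N\to\ell_1(I)$ and $V:\ell_1(I)\to Y$ by
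$$
F(x)(j,z,z'):=2^j\,p_j(x)(z)\,p_{j+1}(x)(z'),\qquad V\one_{(j,z,z')}:=2^{-j}(z-z').
$$
Clearly $\|V\|\leq6$. If $p_j(x)(z)\,p_{j+1}(x)(z')\neq0$, then $\|z-z'\|\leq2^{j+1}+2^{j+2}$, so that $(j,z,z')\in I$. Therefore
$$
VF(x)=\sum_{j=0}^{m-1}\Big(\sum_{z\in Z_j}p_j(x)(z)z-\sum_{z'\in Z_{j+1}}p_{j+1}(x)(z')z'\Big)=f(x)-z_*,
$$
which gives $T=V\hat F$. Finally, the $\ell_1$-distance between two product probabilities is at most the sum of the distances between their factors. By \eqref{pj},
$$
\|F(x)-F(y)\|_1\leq8\sum_{j\in\Z}\min\{2^j,2^{-j}u^2\}\leq32u=160\,d(x,y)^\alpha,
$$
and so $\|\hat F\|\leq160$. $\Box$

\section{Products of Lipschitz-free spaces over unbounded homogeneous spaces}\label{secprod}

As in \cite{Kau}, we start from Kalton's decomposition, and as in \cite{AM}, we move balls far apart and separate them with cut-off functions. The difference is that we do not look for complemented copies of the spaces $\F(B(0,R))$. By Lemma \ref{lemmaiota} we only have to factor their inclusions into $\F(M)$, and this requires no extension operator.

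\begin{theorem}\label{main1}
Let $M$ be a pointed metric space and let $L\geq1$. Suppose that, for each $p$ in some unbounded subset of $M$, there are $L$-Lipschitz maps $\varphi,\psi:M\to M$ such that $\varphi(0)=p$ and $\psi\circ\varphi=Id_M$. Then
$$
\F(M)\simeq\Big(\sum_{n=1}^\infty\F(M)\Big)_{\ell_1}.
$$
If $M$ is uniformly discrete, the condition $\psi\circ\varphi=Id_M$ can be weakened to $d(\psi\varphi(x),x)\leq L$ for all $x\in M$.
\end{theorem}

\textbf{Proof.} Let $J$, $R_j$ and $\iota$ be as in Lemma \ref{lemmaiota}. Since $J$ is countable, we can choose points $p_j$ in the given unbounded set, one after another, so that the balls $B_j:=B(p_j,2LR_j)$ are pairwise disjoint. Let $\varphi_j,\psi_j$ be the corresponding maps, and define $F_j:M\to\F(M)$ by
$$
F_j(y):=\chi_j(y)\big(\delta_{\psi_j(y)}-\delta_{\psi_j(p_j)}\big),\quad\mbox{where }\chi_j(y):=\max\Big\{0,\min\Big\{1,2-\frac{d(y,p_j)}{LR_j}\Big\}\Big\}.
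$$
The map $F_j$ vanishes outside $B_j$, and for $y\in B_j$ and $y'\in M$ we have
$$
\|F_j(y)-F_j(y')\|\leq|\chi_j(y)-\chi_j(y')|\,2L^2R_j+\chi_j(y')\,L\,d(y,y')\leq3L\,d(y,y').
$$
At each point at most one $F_j$ is nonzero, so $F:=(F_j)_{j\in J}$ is a $6L$-Lipschitz map into $(\sum_{j\in J}\F(M))_{\ell_1}$.

Let $U:(\sum_{j\in J}\F(B(0,R_j)))_{\ell_1}\to\F(M)$ be the operator of norm at most $L$ which acts on the $j$-th summand by $\delta_x\mapsto\delta_{\varphi_j(x)}-\delta_{p_j}$. If $x\in B(0,R_j)$, then $\chi_j(\varphi_j(x))=1$. Hence $\hat FU$ maps the $j$-th summand into the $j$-th summand, by
$$
\delta_x\mapsto\delta_{\psi_j\varphi_j(x)}-\delta_{\psi_j\varphi_j(0)}.
$$
If $\psi_j\circ\varphi_j=Id_M$ for all $j$, this says that $\hat FU=\iota$, and Lemma \ref{lemmaiota} applies.

In the uniformly discrete case, put $w_j(x):=\delta_x-\delta_{\psi_j\varphi_j(x)}$, so that $\|w_j(x)\|\leq L$. On the $j$-th summand, $\iota-\hat FU$ acts by $\delta_x\mapsto w_j(x)-w_j(0)$. This is the linearization of the Lipschitz map $x\mapsto\one_x\in\ell_1(M)$, followed by the operator $\one_x\mapsto w_j(x)$, and both norms are bounded independently of $j$. Thus $\iota-\hat FU$ factors through $\ell_1(J\times M)\simeq\ell_1(M)$, and $\iota$ factors through $\F(M)\oplus\ell_1(M)$. We conclude by \eqref{hn} and Lemma \ref{lemmaiota}. $\Box$

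\begin{corollary}\label{corhom}
Every unbounded Lipschitz homogeneous metric space satisfies \eqref{sum}. In particular, so does every group with an unbounded left-invariant metric.
\end{corollary}

\textbf{Proof.} Apply Theorem \ref{main1} with $\psi=\varphi^{-1}$. $\Box$\\

\textbf{Remark.} Corollary \ref{corhom} contains \cite[Theorem 3.1]{Kau} and \cite[Theorem 3.2]{AM}. It applies to every nonzero additive subgroup of a Banach space, the integer grid of $\ell_1$ being one example. It also applies to every infinite finitely generated group with a word metric, and to every noncompact connected homogeneous Riemannian manifold. The next corollary contains \cite[Theorem 3.6]{AM}, which is the case of nets in Banach spaces.

\begin{corollary}\label{cornet}
Every net $N$ in an unbounded Lipschitz homogeneous metric space $M$ satisfies $\F(N)\simeq\ell_1(\F(N))$.
\end{corollary}

\textbf{Proof.} Let $L$ be the constant of homogeneity, and let $N$ be $a$-separated, with $0\in N$. Fix $c>0$ and a map $\pi:M\to N$ which fixes $N$ and moves each point by at most $c$. Given $p\in N$, take a bijection $g$ of $M$ with $g(0)=p$ such that $g$ and $g^{-1}$ are $L$-Lipschitz. The maps $\varphi:=\pi\circ g|_N$ and $\psi:=\pi\circ g^{-1}|_N$ are $(L+2c/a)$-Lipschitz, $\varphi(0)=p$, and $d(\psi\varphi(x),x)\leq c+Lc$ for all $x\in N$. So the second part of Theorem \ref{main1} applies. $\Box$\\

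Kaufmann's nonlinear version of the decomposition method extends in the same way.

\begin{corollary}
Let $M$ be as in Theorem \ref{main1} and let $N$ be a metric space. If each of $M$ and $N$ is bi-Lipschitz equivalent to a Lipschitz retract of the other, then $\F(M)\simeq\F(N)$.
\end{corollary}

\textbf{Proof.} Linearizing the retractions, we see that each of $\F(M)$ and $\F(N)$ is isomorphic to a complemented subspace of the other. By Theorem \ref{main1}, Pe\l czy\'nski's method applies. $\Box$

\section{Approximate traces on Lipschitz-free spaces over expanders}\label{sectrace}

The aim of this section is Proposition \ref{proptrace}. It provides finite-dimensional Lipschitz-free spaces $E$ and uniformly bounded functionals on $\LL(E)$ which are close to $1$ at the identity, and are small on commutators and on operators that factor through $L_1$.

\subsection{Expanders and couplings of the free group}

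The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup $\Gamma$ of $SL_2(\Z)$. We write $|g|$ for the word length of $g\in\Gamma$. Let $\HH$ be the family of groups $SL_2(\Z/p\Z)$, where $p$ is an odd prime. Each $H\in\HH$ is a quotient of $\Gamma$, so $xg\in H$ is defined for $x\in H$ and $g\in\Gamma$. We give $H$ the left-invariant metric $d(x,y):=\min\{|g|:xg=y\}$, and call $\{x,y\}$ an \emph{edge} if $d(x,y)=1$. There are at most $2|H|$ edges. We will use two properties of this family.
\begin{enumerate}
\item[(H1)] Given $r$, if $|H|$ is large enough, then for each $x\in H$ the map $g\mapsto xg$ is a bijection from $\{g:|g|\leq r\}$ onto $B(x,r)$, and $d(x,xg)=|g|$ for these $g$.
\item[(H2)] There is $\eta>0$ such that $|\{x:d(x,A)\leq1\}|\geq(1+\eta)|A|$ whenever $A\subset H\in\HH$ and $|A|\leq|H|/2$.
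\end{enumerate}
The first holds because distinct integer matrices remain distinct modulo large primes. The second says that the Cayley graphs are expanders. It follows from Selberg's theorem (see \cite{Lu}), and is also a special case of \cite[Theorem 1]{BG}. The following consequence is standard (compare \cite{LLR}).

\begin{lemma}\label{lemmapoinc}
There is a constant $P$ with the following property. If $H\in\HH$ and $F:(H,d)\to L_1(\mu)$ is $1$-Lipschitz with $\E F=0$, then $(\E\|F\|^4)^{1/4}\leq P$.
\end{lemma}

\textbf{Proof.} Let $f:H\to\R$ have median $m$. If $A=\{f>\lambda\}$ with $\lambda>m$, or $A=\{f<\lambda\}$ with $\lambda<m$, then by (H2) at least $\eta|A|$ edges leave $A$. Integrating in $\lambda$,
$$
\sum_x|f(x)-\E f|\leq2\sum_x|f(x)-m|\leq\frac2\eta\sum_{\mathrm{edges}\ \{x,y\}}|f(x)-f(y)|.
$$
Applying this to $f(x)=F(x)(\omega)$ and integrating in $\omega$, we get $\E\|F\|\leq4/\eta$. Put $A_k:=\{x:\|F(x)\|>8/\eta+k\}$. Then $|A_0|\leq|H|/2$, and every point within distance $1$ of $A_{k+1}$ lies in $A_k$. By (H2), $|A_k|\leq(1+\eta)^{-k}|H|$ for all $k\geq0$, which bounds the fourth moment in terms of $\eta$. $\Box$\\

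A \emph{fundamental domain} for a group action is a set whose translates, indexed by the elements of the group, partition the space.

\begin{theorem}[Gaboriau \cite{Ga}]\label{gaboriau}
Let $\Gamma\times\Gamma$ act by measure-preserving Borel automorphisms on a standard Borel space with a $\sigma$-finite measure $\nu$. If $\Gamma\times\{1\}$ and $\{1\}\times\Gamma$ have Borel fundamental domains $D_1$ and $D_2$ of finite measure, then $\nu(D_1)=\nu(D_2)$.
\end{theorem}

Indeed, unless $\nu=0$, such an action is a measure equivalence coupling of $\Gamma$ with itself. By \cite[Th\'eor\`eme 6.3]{Ga}, the $\ell^2$-Betti numbers of two coupled groups are proportional, the factor being the ratio of the measures of the fundamental domains. The first $\ell^2$-Betti number of $\Gamma$ is $1$, so this ratio is $1$. The action of $\Gamma\times\Gamma$ need not be free or ergodic; see \cite[Section 2]{Fu}.

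\subsection{The functionals $\tau_r$}

Fix $0<\alpha\leq1$ for the rest of this section, and put $E_H:=\F(H,d^\alpha)$ and $C:=2P$. Balls in $H$ will always refer to $d$. We identify $E_H$ with the space of functions on $H$ with sum zero, $\delta_x-\delta_y$ corresponding to $\one_x-\one_y$. Linearizing $x\mapsto\one_x$, we see that $\|\mu\|_{\ell_1(H)}\leq2\|\mu\|$ for $\mu\in E_H$.

The vectors $e_x:=\one_x-1/|H|$ belong to $E_H$ and have average zero. Moreover, $\|e_x-e_y\|=d(x,y)^\alpha\leq d(x,y)$, and $\mu=\sum_z\mu(z)e_z$ for every $\mu\in E_H$. To $T\in\LL(E_H)$ we associate the kernel $T(x,z):=(Te_x)(z)$, so that
$$
(ST)(x,y)=\sum_zT(x,z)S(z,y).
$$
Put $N_T(x):=\sum_z|T(x,z)|$. Lemma \ref{lemmapoinc}, applied to $x\mapsto Te_x\in\ell_1(H)$, gives
\begin{equation}\label{rows}
(\E N_T^4)^{1/4}\leq C\|T\|.
\end{equation}

For $r\in\N$ let $\phi_r(\lambda):=\max\{0,1-(\lambda/r)^\alpha\}$, and define
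$$
T^{(r)}(x,z):=\sum_yT(x,y)\phi_r(d(y,z)),\qquad\tau_r(T):=\frac1{|H|}\sum_xT^{(r)}(x,x).
$$
Then $\tau_r$ is a linear functional, and
\begin{equation}\label{tauprod}
\tau_r(ST)=\frac1{|H|}\sum_{x,z}T(x,z)S^{(r)}(z,x).
\end{equation}
The number $T^{(r)}(x,z)$ is the value of $Te_x$ on the function $\phi_r(d(\cdot,z))$, which is $r^{-\alpha}$-Lipschitz for $d^\alpha$. Hence
\begin{equation}\label{slow}
|T^{(r)}(x,z)|\leq r^{-\alpha}\|Te_x\|,\qquad|T^{(r)}(x,z)-T^{(r)}(x',z)|\leq\|T\|\Big(\frac{d(x,x')}r\Big)^\alpha.
\end{equation}

\begin{lemma}\label{lemmatau}
Let $H\in\HH$, $r\in\N$ and $S,T\in\LL(E_H)$.
\begin{enumerate}
\item $|\tau_r(T)|\leq C\|T\|$ and $|\tau_r(Id)-1|\leq5^r/|H|$.
\item If $T$ factors through an $L_1$-space with constant $c$, then $|\tau_r(T)|\leq Pc\,r^{-\alpha}$.
\item If $\|S\|,\|T\|\leq1$, then $\frac1{|H|}\sum_{x,z}|T(x,z)|\,S^{(r)}(z,x)^2\leq C(1+C)^2$.
\end{enumerate}
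\end{lemma}

\textbf{Proof.} All balls of radius $r$ in $H$ have the same number $v\leq5^r$ of elements.

(1) The first estimate follows from $|T^{(r)}(x,x)|\leq N_T(x)$ and \eqref{rows}. The second follows from $Id^{(r)}(x,x)=1-\frac1{|H|}\sum_y\phi_r(d(y,x))$.

(2) Let $T=VU$ be the factorization. By \eqref{slow}, $|\tau_r(T)|\leq r^{-\alpha}\|V\|\,\E_x\|Ue_x\|$, and by Lemma \ref{lemmapoinc}, $\E_x\|Ue_x\|\leq P\|U\|$.

(3) Put $m(x):=\max_z|S^{(r)}(z,x)|$. By \eqref{slow}, $|S^{(r)}(z,x)|\geq m(x)-1$ for all $z$ in some ball of radius $r$. Thus
$$
v\,(m(x)-1)_+^4\leq\sum_z|S^{(r)}(z,x)|^4.
$$
On the other hand, each function $\phi_r(d(y,\cdot))$ has norm at most $v^{1/4}$ in $\ell_4(H)$, so the triangle inequality gives $\sum_x|S^{(r)}(z,x)|^4\leq vN_S(z)^4$. Summing the first inequality over $x$ and the second over $z$, we get $\E(m-1)_+^4\leq\E N_S^4\leq C^4$, whence $(\E m^4)^{1/4}\leq1+C$. The expression in (3) is at most $\E(N_Tm^2)\leq(\E N_T^2)^{1/2}(\E m^4)^{1/2}\leq C(1+C)^2$. $\Box$

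\subsection{Commutators}

To compare $\tau_r(ST)$ with $\tau_r(TS)$, we take a local limit of the two kernels, in the spirit of \cite{BS} except that the limit measure may be infinite. The two quantities then become integrals of one and the same function over fundamental domains for two commuting actions of $\Gamma$.

\begin{lemma}\label{lemmacomm}
Let $H_i\in\HH$ with $|H_i|\to\infty$, and let $S_i,T_i\in\LL(E_{H_i})$ have norm at most $1$. Suppose that $c_r:=\lim_i\tau_r(S_iT_i-T_iS_i)$ exists for each $r\in\N$. Then $\lim_rc_r=0$.
\end{lemma}

\textbf{Proof.} \emph{Step 1: the limit measure.} Consider the compact metrizable space of all pairs $\xi=(t,s)$ of maps $\Gamma\times\Gamma\to[-\infty,\infty]$, and let $\Omega$ be the locally compact space obtained by removing the point $(0,0)$. We regard $t(g,h)$ and $s(g,h)$ as functions on $\Omega$, call them \emph{coordinates}, and write $t_0:=t(1,1)$ and $s_0:=s(1,1)$. The group $\Gamma\times\Gamma$ acts on $\Omega$ on the right by homeomorphisms: the coordinates of $\xi\cdot(g',h')$ at $(g,h)$ are those of $\xi$ at $(g'g,h'h)$.

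For $x,z\in H_i$ let $\xi^i_{x,z}$ be the pair given by
$$
t(g,h)=T_i(xg,zh),\qquad s(g,h)=S_i(zh,xg).
$$
Let $\nu_i$ be the measure on $\Omega$ defined by $\nu_i(A):=|\{(x,z):\xi^i_{x,z}\in A\}|/|H_i|$. It is invariant, since $\xi^i_{x,z}\cdot(g,h)=\xi^i_{xg,zh}$. By \eqref{rows}, each coordinate $u$ satisfies
\begin{equation}\label{moments}
\int|u|\,d\nu_i\leq C,\qquad\int u^4\,d\nu_i\leq C^4.
\end{equation}
A compact subset of $\Omega$ is covered by finitely many sets of the form $\{|u|>\eps\}$ with $\eps>0$, so the measures $\nu_i$ are uniformly bounded on it. Passing to a subsequence, we may assume that they converge vaguely (that is, on continuous functions with compact support) to an invariant Radon measure $\nu$. Then
\begin{equation}\label{fatou}
\int f\,d\nu\leq\liminf_i\int f\,d\nu_i
\end{equation}
for every lower semicontinuous $f:\Omega\to[0,\infty]$. In particular $\nu$ satisfies \eqref{moments}, and all coordinates are finite $\nu$-almost everywhere. Note that \eqref{fatou} applies to any nonnegative continuous function of finitely many real coordinates, if we give it the value $0$ where one of these coordinates is infinite.

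We claim that $\int uw\,d\nu_i\to\int uw\,d\nu$ for any two coordinates $u,w$. Given $0<\eps<1$, take a continuous $\kappa:[-\infty,\infty]\to[0,1]$ which vanishes near $0$ and near $\pm\infty$, and satisfies $\kappa(\lambda)=1$ for $\eps\leq|\lambda|\leq1/\eps$. The function $uw\kappa(u)\kappa(w)$ is continuous with compact support in $\Omega$. It differs from $uw$ by at most $\eps(|u|+|w|)+\eps^2(u^4+w^4)$, so the claim follows from \eqref{moments}.

Now put
$$
a_r:=\sum_{h\in\Gamma}\phi_r(|h|)\,t(1,h),\qquad b_r:=\sum_{g\in\Gamma}\phi_r(|g|)\,s(g,1).
$$
These are finite sums. For fixed $r$ and large $i$, (H1) gives
\begin{equation}\label{arbr}
a_r(\xi^i_{x,z})=T_i^{(r)}(x,z),\qquad b_r(\xi^i_{x,z})=S_i^{(r)}(z,x).
\end{equation}
By \eqref{tauprod} and the claim,
\begin{equation}\label{cr}
c_r=\int t_0b_r\,d\nu-\int s_0a_r\,d\nu.
\end{equation}

\emph{Step 2: the limit in $r$.} For fixed $r$ and large $i$, (H1) and \eqref{rows} give
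$$
\int|t_0|\sum_{|h|\leq r}|t(1,h)|\,d\nu_i\leq\E N_{T_i}^2\leq C^2.
$$
By \eqref{fatou} and monotone convergence, $t(1,\cdot)\in\ell_1(\Gamma)$ at $\nu$-almost every point where $t_0\neq0$. By invariance, $t(g,\cdot)\in\ell_1(\Gamma)$ at almost every point where $t(g,h)\neq0$ for some $h$. Hence, almost everywhere, all the functions $t(g,\cdot)$ are summable. By symmetry, so are all the functions $s(\cdot,h)$. It follows that, almost everywhere,
$$
a_r\to a:=\sum_{h\in\Gamma}t(1,h),\qquad b_r\to b:=\sum_{g\in\Gamma}s(g,1).
$$

The function $a$ is clearly invariant under $\{1\}\times\Gamma$. For fixed $g$ and $r$, \eqref{slow} and \eqref{arbr} show that
$$
|a_r(\xi\cdot(g,1))-a_r(\xi)|\leq(|g|/r)^\alpha
$$
holds $\nu_i$-almost everywhere when $i$ is large. It also holds $\nu$-almost everywhere, by \eqref{fatou} applied to the positive part of the difference of the two sides. Letting $r\to\infty$, we find that $a$ is almost everywhere invariant under $\Gamma\times\{1\}$ as well. The same argument applies to $b$. As $\Gamma$ is countable, there is an invariant Borel set $\Omega_0$, with null complement, on which all $t(g,\cdot)$ and $s(\cdot,h)$ are summable and both $a$ and $b$ are invariant under $\Gamma\times\Gamma$.

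By Lemma \ref{lemmatau}(3), \eqref{arbr} and \eqref{fatou}, $\int|t_0|b_r^2\,d\nu\leq C(1+C)^2$ for all $r$. So the functions $b_r$ are uniformly integrable for the finite measure $|t_0|\,d\nu$, and $t_0b_r\to t_0b$ in $L_1(\nu)$. Likewise $s_0a_r\to s_0a$ in $L_1(\nu)$, and \eqref{cr} yields
\begin{equation}\label{limcr}
\lim_rc_r=\int t_0b\,d\nu-\int s_0a\,d\nu.
\end{equation}

\emph{Step 3: fundamental domains.} The set $\Omega_2:=\{\xi\in\Omega_0:t(1,\cdot)\neq0\}$ is invariant under $\{1\}\times\Gamma$. For $\xi\in\Omega_2$, let $A(\xi)$ be the nonempty finite subset of $\Gamma$ on which $|t(1,\cdot)|$ attains its maximum. Then $A(\xi\cdot(1,h))=h^{-1}A(\xi)$. Being torsion-free, $\Gamma$ acts freely by left translations on the countable family of its nonempty finite subsets. Choose one set from each orbit, and let $D_2$ consist of those $\xi\in\Omega_2$ for which $A(\xi)$ is a chosen set. Then $D_2$ is a Borel fundamental domain for $\{1\}\times\Gamma$ on $\Omega_2$. Since $t_0b$ is integrable and vanishes on $\Omega_0\setminus\Omega_2$, and $b$ is invariant,
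$$
\int t_0b\,d\nu=\sum_{h\in\Gamma}\int_{D_2}t(1,h)\,b\,d\nu=\int_{D_2}ab\,d\nu,\qquad\int_{D_2}|ab|\,d\nu\leq\int|t_0b|\,d\nu<\infty.
$$
In the same way we get a Borel fundamental domain $D_1$ for $\Gamma\times\{1\}$ on $\Omega_1:=\{\xi\in\Omega_0:s(\cdot,1)\neq0\}$, such that $ab$ is integrable on $D_1$ and $\int s_0a\,d\nu=\int_{D_1}ab\,d\nu$.

Let $\lambda>0$, and let $W$ be either $\{\xi\in\Omega_0:ab>\lambda\}$ or $\{\xi\in\Omega_0:ab<-\lambda\}$. This set is invariant under $\Gamma\times\Gamma$ and is contained in $\Omega_1\cap\Omega_2$. The sets $D_1\cap W$ and $D_2\cap W$ are fundamental domains for the two factors on $W$, and they have finite measure by Markov's inequality. By Theorem \ref{gaboriau}, $\nu(D_1\cap W)=\nu(D_2\cap W)$. Integrating in $\lambda$, we obtain $\int_{D_1}ab\,d\nu=\int_{D_2}ab\,d\nu$. So the right-hand side of \eqref{limcr} is zero. $\Box$\\

Averaging over $r$ turns Lemma \ref{lemmacomm} into an estimate which is uniform in $S$ and $T$.

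\begin{proposition}\label{proptrace}
For every $0<\alpha\leq1$ and every $\eps>0$, there are $H\in\HH$ and a linear functional $\theta$ on $\LL(\F(H,d^\alpha))$ such that
\begin{enumerate}
\item $\|\theta\|\leq C$ and $|\theta(Id)-1|\leq\eps$, where $C$ is a universal constant;
\item $|\theta(T)|\leq\eps c$ whenever $T$ factors through an $L_1$-space with constant $c$;
\item $|\theta(ST-TS)|\leq\eps\|S\|\|T\|$ for all $S$ and $T$.
\end{enumerate}
\end{proposition}

\textbf{Proof.} We work in the compact metrizable space $[-2C,2C]^\N$, with coordinate functions $\pi_r$. Let $K_m$ be the closure of the set of all sequences $(\tau_r(ST-TS))_{r\in\N}$, where $H\in\HH$, $|H|\geq m$, and $S,T$ lie in the unit ball of $\LL(E_H)$. Put $K:=\bigcap_mK_m$. By Lemma \ref{lemmacomm}, the bounded sequence $(\pi_r)$ tends to $0$ pointwise on $K$, hence weakly in the space of continuous functions on $K$.

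Choose $r_0$ with $Pr_0^{-\alpha}\leq\eps$. By Mazur's theorem, some convex combination $\pi=\sum_{r=r_0}^{r_1}\beta_r\pi_r$ satisfies $|\pi|<\eps$ on $K$. Since the compact sets $K_m$ decrease to $K$, we have $|\pi|<\eps$ on $K_m$ for some $m$. Take $H\in\HH$ with $|H|\geq\max\{m,5^{r_1}/\eps\}$, and let $\theta:=\sum_{r=r_0}^{r_1}\beta_r\tau_r$. Then (3) holds by the choice of $m$, while (1) and (2) follow from Lemma \ref{lemmatau}. $\Box$

\section{$\F(G)\not\simeq\F(G)^2$ for a compact group $G$}\label{secsquare}

We choose groups $H_1,H_2,\ldots\in\HH$ by induction. Once $H_1,\dots,H_{n-1}$ are chosen, put
$$
m_n:=|H_1|\cdots|H_{n-1}|\quad(m_1:=1),\qquad\alpha_n:=\frac1{m_n+1},\qquad\eps_n:=\frac1{nm_n}.
$$
Let $H_n$ and $\theta_n$ be given by Proposition \ref{proptrace} for $\alpha_n$ and $\eps_n$, and write $E_n:=\F(H_n,d^{\alpha_n})$. Since $\dim E_n=|H_n|-1$, we have
\begin{equation}\label{dims}
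\sum_{q<n}m_q\dim E_q=m_n-1,\qquad\alpha_q\leq\frac1{\max\{\dim E_n,2\}}\quad\mbox{for }q>n.
\end{equation}

Distinguishing the powers of a Banach space by means of its algebra of operators is a classical idea (see e.g.\ \cite{GM}). Here we do it with a trace.

\begin{proposition}\label{proppowers}
Let $1\leq k_n\leq m_n$ be integers, and let $X$ be the $\ell_1$-sum of the spaces $E_n$, $n\in\N$, where $E_n$ is repeated $k_n$ times. There is a bounded linear functional $\sigma$ on $\LL(X^*)$ such that $\sigma(Id)=1$ and $\sigma(ST)=\sigma(TS)$ for all $S,T$. Consequently, the spaces $(X^*)^k$, $k\in\N$, are pairwise non-isomorphic, and so are the spaces $X^k$.
\end{proposition}

\textbf{Proof.} For $W\in\LL(E_n^*)$ put $\theta_n'(W):=\theta_n(W^*)$. This functional satisfies (1) and (3) of Proposition \ref{proptrace} with $\eps=\eps_n$. Since the dual of a space $\ell_\infty(I)$ is an $L_1$-space, we also have
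\begin{equation}\label{linfty}
|\theta_n'(W)|\leq\eps_nc\quad\mbox{if $W$ factors through some $\ell_\infty(I)$ with constant $c$.}
\end{equation}

The space $X^*$ is the $\ell_\infty$-sum of the spaces $E_n^*$, with the same repetitions. For $1\leq j\leq k_n$, let $J_{nj}:E_n^*\to X^*$ and $Q_{nj}:X^*\to E_n^*$ be the coordinate injections and projections. Define
$$
\sigma_n(T):=\frac1{k_n}\sum_{j=1}^{k_n}\theta_n'(Q_{nj}TJ_{nj})\qquad(T\in\LL(X^*)).
$$
Then $\|\sigma_n\|\leq C$ and $|\sigma_n(Id)-1|\leq\eps_n$.

Fix $n$ and operators $S,T$ of norm at most $1$, and abbreviate $S_{jl}:=Q_{nj}SJ_{nl}$ and $T_{jl}:=Q_{nj}TJ_{nl}$. Let $\Pi^-$ and $\Pi^+$ be the coordinate projections of $X^*$ onto the summands $E_q^*$ with $q<n$ and with $q>n$, respectively. Then
$$
Q_{nj}STJ_{nj}=\sum_{l=1}^{k_n}S_{jl}T_{lj}+Q_{nj}S\Pi^-TJ_{nj}+Q_{nj}S\Pi^+TJ_{nj}.
$$
By \eqref{dims}, the range of $\Pi^-$ has dimension less than $m_n$. Using an Auerbach basis of this range, we see that the second term factors through a space $\ell_\infty(I)$ with constant $m_n$.

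For the third term, consider the components $Q_{ql}TJ_{nj}:E_n^*\to E_q^*$ of $\Pi^+TJ_{nj}$, where $q>n$. Each is the adjoint of an operator $E_q\to E_n$ of norm at most $1$. By \eqref{dims} and Lemma \ref{lemmasnow}, it can be written as $V_{ql}U_{ql}$, where $U_{ql}$ maps into a space $\ell_\infty(I_{ql})$, $\|U_{ql}\|\leq1$ and $\|V_{ql}\|\leq960$. Taking the $\ell_\infty$-sum of these spaces, we see that $\Pi^+TJ_{nj}$, and with it the third term, factors through a space $\ell_\infty(I)$ with constant $960$. By \eqref{linfty},
$$
\Big|\sigma_n(ST)-\frac1{k_n}\sum_{j,l=1}^{k_n}\theta_n'(S_{jl}T_{lj})\Big|\leq\eps_n(m_n+960).
$$
The same holds with $S$ and $T$ interchanged, and $|\theta_n'(S_{jl}T_{lj}-T_{lj}S_{jl})|\leq\eps_n$ for all $j,l$. Therefore
$$
|\sigma_n(ST-TS)|\leq\eps_n(k_n+2m_n+1920)\leq\frac{1923}n.
$$
The pointwise limit $\sigma$ of $(\sigma_n)$ along a free ultrafilter has the required properties.

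An isomorphism from $(X^*)^k$ onto $(X^*)^l$ and its inverse are given by matrices $(U_{ij})$ and $(V_{ji})$, $i\leq l$, $j\leq k$, with entries in $\LL(X^*)$. If they exist, then
$$
k=\sum_{j=1}^k\sigma\Big(\sum_{i=1}^lV_{ji}U_{ij}\Big)=\sum_{i=1}^l\sigma\Big(\sum_{j=1}^kU_{ij}V_{ji}\Big)=l.
$$
The statement about $X$ follows by duality. $\Box$

\begin{theorem}\label{main2}
In each of the following classes there is an infinite metric space $M$ such that the spaces $\F(M)^k$, $k\in\N$, are pairwise non-isomorphic, and so are the spaces $Lip_0(M)^k$:
\begin{enumerate}
\item compact groups with a compatible left-invariant metric;
\item countable compact spaces with exactly one accumulation point;
\item unbounded uniformly discrete spaces in which all balls are finite.
\end{enumerate}
In particular, $\F(M)$ is not isomorphic to $(\sum_{n=1}^\infty\F(M))_{\ell_1}$, and $Lip_0(M)$ is not isomorphic to $(\sum_{n=1}^\infty Lip_0(M))_{\ell_\infty}$.
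\end{theorem}

\textbf{Proof.} The last assertion follows from the first, because these infinite sums are isomorphic to their squares. So it suffices to find in each class a space $M$ such that $\F(M)$ is isomorphic to one of the spaces $X$ of Proposition \ref{proppowers}. The base point of a group will be its identity.

(1) Put $\lambda_0:=1$, and choose $\lambda_n>0$ successively so that the metric $\rho_n:=\lambda_nd^{\alpha_n}$ on $H_n$ satisfies $\diam(H_n,\rho_n)\leq\lambda_{n-1}/2$. The nonzero values of $\rho_n$ are at least $\lambda_n$. Hence $\lambda_n\leq\lambda_{n-1}/2$, and
\begin{equation}\label{tail}
\sum_{q>n}\diam(H_q,\rho_q)\leq\lambda_n.
\end{equation}
On the compact group $G:=\prod_nH_n$, the metric $\rho(x,y):=\max_n\rho_n(x_n,y_n)$ is left-invariant and induces the product topology.

Let $X$ be the $\ell_1$-sum of copies of $\F(H_n,\rho_n)$ indexed by the pairs $(n,w)$, where $n\in\N$ and $w\in H_1\times\dots\times H_{n-1}$. It is isometric to the space of Proposition \ref{proppowers} with $k_n=m_n$. For $x\in G$, let $F(x)\in X$ have the entry $\delta_{x_n}$ at the index $(n,(x_1,\dots,x_{n-1}))$ for each $n$, and zero at all other indices. Then $F$ vanishes at the identity. If $x$ and $y$ first differ in the $n$-th coordinate, then by \eqref{tail}
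$$
\|F(x)-F(y)\|\leq\rho_n(x_n,y_n)+2\lambda_n\leq3\rho(x,y).
$$
In the other direction, let $V:X\to\F(G)$ be the operator of norm $1$ which acts on the summand with index $(n,w)$ by
$$
\delta_u\mapsto\delta_{(w,u,1,1,\dots)}-\delta_{(w,1,1,1,\dots)}\qquad(u\in H_n).
$$
Evaluating on these vectors $\delta_u$, we get $\hat FV=Id_X$. The series for $VF(x)$ telescopes to $\lim_n\delta_{(x_1,\dots,x_n,1,1,\dots)}=\delta_x$, so $V\hat F=Id_{\F(G)}$. Thus $\F(G)\simeq X$.

(2) and (3) Given numbers $\gamma_n>0$, glue the spaces $(H_n,\gamma_nd^{\alpha_n})$ at their base points, the distance between points of different pieces being the sum of their distances to the base point. Call the resulting space $M$. The norm of $f\in Lip_0(M)$ is the supremum of the norms of its restrictions to the pieces, so $\F(M)$ is isometric to $(\sum_nE_n)_{\ell_1}$. This is the space of Proposition \ref{proppowers} with $k_n=1$. The choice $\gamma_n=\lambda_n$ gives (2), and the choice $\gamma_n=n$ gives (3). $\Box$\\

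By (1) and (3), neither unboundedness nor homogeneity can be removed from Corollary \ref{corhom}. We also find that the local geometry of a compact homogeneous space does not determine its Lipschitz-free space.

\begin{corollary}
There is a sequence of infinite compact groups with left-invariant metrics, all locally isometric to each other, whose Lipschitz-free spaces are pairwise non-isomorphic.
\end{corollary}

\textbf{Proof.} Let $G$ be the group above, whose diameter is at most $1/2$. Give $G_k:=G\times\Z/k\Z$ the metric which is $\rho$ on each coset of $G$ and equals $1$ between different cosets. By \cite[Proposition 5.1]{G}, $\F(G_k)\simeq\F(G)^k\oplus\R^{k-1}$. This space is isomorphic to $\F(G)^k$, because $\F(G)$ contains a complemented copy of $\ell_1$. $\Box$\\

\textbf{Remark.} Gaboriau's theorem is needed for the finite powers, but not for the failure of \eqref{sum}. Indeed, let $X$ be as in Proposition \ref{proppowers} and suppose that $X\simeq\ell_1(X)$. Then there is $c$ such that, for each $n$, there are operators $U_i:E_n\to X$ and $V_i:X\to E_n$, $i\in\N$, with $V_iU_i=Id$, $\|U_i\|\leq1$ and $\sum_i\|V_i\mu\|\leq c\|\mu\|$ for all $\mu\in X$. Let $\Pi$ be the projection of $X$ onto the summands $E_q$ with $q>n$. Its kernel is finite-dimensional, so $V_i\Pi U_i\to Id$ as $i\to\infty$. By Lemma \ref{lemmasnow}, applied to each summand, $V_i\Pi U_i$ factors through $\ell_1$ with constant $960c$. Hence $1-\eps_n\leq\theta_n(Id)\leq960c\,\eps_n$, which is false for large $n$. This argument uses only (1) and (2) of Proposition \ref{proptrace}, and for these Lemma \ref{lemmatau} is enough.\\

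Lipschitz-free spaces over snowflakes of infinite doubling spaces, with exponent less than $1$, are isomorphic to $\ell_1$ \cite{AACD}, so our construction does not seem to adapt to the doubling setting. Also, Corollary \ref{corhom} and Theorem \ref{main2} leave one class of homogeneous spaces undecided.\\

\textbf{Problem.} Does \eqref{sum} hold for every infinite doubling metric space? Does it hold for every homogeneous metric space which is bounded but not totally bounded?

\end{document}
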